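\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,thmtools,thm-restate}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fI}{\mathfrak{I}}

\begin{document}

\title[Diagonals of idempotents]{Diagonals of a fixed idempotent and of Schatten classes of idempotents}
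\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence in the essential numerical range of an idempotent $D$ of infinite rank and nullity is a diagonal of $D$ if and only if $(|D|-\|D\|_e)_+$ is not trace-class. When this operator is trace-class we determine which of those sequences are diagonals, apart from one critical case, which contains the Schur--Horn problem for normal matrices with three eigenvalues. This extends the Loreaux--Weiss theorem on zero-diagonal idempotents and Kadison's theorem on projections.

We also characterize, for every $0<p\le\infty$, the complex sequences that are diagonals of idempotent $\cC_p$-perturbations of projections.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Hilbert spaces are complex and separable, $H$ is infinite dimensional, and bases are orthonormal. Given an operator $S$, the \emph{value} of a unit vector $e$ is $(Se,e)$. The values of a basis form a \emph{diagonal} of $S$, and those of an orthonormal set form a \emph{partial diagonal}. We write $S_K$ for the compression of $S$ to a subspace $K$, and $W(S)$, $W_e(S)$, $\|S\|_e$ for its numerical range, essential numerical range and essential norm. The Schatten classes are denoted $\cC_p$, with $\cC_\infty$ the compact operators. For $z\in\C$ let $[z]=0$ if $\Re z<1/2$ and $[z]=1$ otherwise, and put
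\[
\tau(z)=|z-[z]|,\qquad \rho(z)=|z|+|1-z|,\qquad E_\sigma=\{z:\rho(z)\le\sigma\}.
\]
Thus $E_1=[0,1]$, and for $\sigma>1$ the set $E_\sigma$ is an elliptical disk with foci $0,1$.

One may ask for the diagonals of a single operator or of a class of operators; see \cite{LWs} for a survey and \cite{BJ2,BJ3} for recent work on the selfadjoint case. For projections Kadison answered both questions.

\begin{theorem}[\cite{Kad}]\label{thm:kad}
A sequence $\langle d_n\rangle$ in $[0,1]$ is a diagonal of a projection $P\in B(H)$ if and only if $\sum d_n=\Tr P$, $\sum(1-d_n)=\Tr(I-P)$, and either $\sum\tau(d_n)=\infty$ or $\sum(d_n-[d_n])\in\mathbb Z$.
\end{theorem}

Idempotents enter through frame theory, where their diagonals are the inner products of dual frames. The class of idempotent matrices was treated by Giol, Kovalev, Larson, Nguyen and Tener \cite{GKL}. In infinite dimensions Loreaux and Weiss proved the following.

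\begin{theorem}[\cite{LW}]\label{thm:lw}
\leavevmode
\begin{enumerate}
\item The zero sequence is a diagonal of an idempotent $D\neq0$ exactly when $D-P\notin\cC_2$ for every projection $P$.
\item Each bounded sequence is a diagonal of an idempotent.
\item A sequence is a diagonal of some nonzero idempotent of finite rank exactly when it lies in $\ell^1$ and its sum is a positive integer.
\end{enumerate}
\end{theorem}

Part (i) concerns one sequence, and a whole scale of classes lies between (ii) and (iii). This raises two questions.

\begin{question}\label{q:fixed}
What are the diagonals of a given idempotent?
\end{question}

\begin{question}\label{q:class}
What are the diagonals of the class $\fI_p$ of idempotents that are $\cC_p$-perturbations of projections?
\end{question}

The strongest results we know of that bear on Question~\ref{q:fixed} hold for all operators. The first, due to Fan and Fong, decides the constant sequences. The second, due to M\"uller and Tomilov, is a sufficient condition for sequences in the interior of $W_e(S)$.

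\begin{theorem}[\cite{FF}]\label{thm:ff}
The zero sequence is a diagonal of $S\in B(H)$ if and only if $\Tr(\Re e^{i\theta}S)_+=\Tr(\Re e^{i\theta}S)_-$ for every real $\theta$, infinite values being allowed.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{thm:mt}
Let $S\in B(H)$. If $d_n\in\Int W_e(S)$ for all $n$ and $\sum\dist(d_n,\partial W_e(S))=\infty$, then $\langle d_n\rangle$ is a diagonal of $S$. For selfadjoint $S$ the same holds with interior and boundary taken in $\mathbb R$.
\end{theorem}

For an idempotent $D\in B(H)$ put
\[
M=\max\{1,\|D\|_e\},\qquad G=|D+D^*-I|.
\]
If $D$ has infinite rank and nullity, then $M=\|D\|_e$ and $W_e(D)=E_M$ (Lemma~\ref{lem:rho}). For a sequence $d$ in $E_M$ let $m_z$ be the number of its entries equal to $z$, and when $M>1$ set
\[
\mu(d)=\frac12\sum_{z\in\partial E_M}\max\{m_z,m_{1-z}\}.
\]

\begin{definition}\label{def:crit}
The pair $(D,d)$ is \emph{critical} if $M>1$, $G-M\in\cC_1$, and for some permutation $\pi$ of $\mathbb N$,
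\[
\sum_n\big(M-\rho(d_n)\big)<\infty\quad\text{and}\quad\sum_n|d_n+d_{\pi(n)}-1|^2<\infty.
\]
\end{definition}

In a critical pair the limit points of $d$ lie on $\partial E_M$ and form a set symmetric about $1/2$. In particular $d$ cannot converge. Our first main theorem gives necessary and sufficient conditions for all other pairs.

\begin{restatable*}{theorem}{fixedtheorem}\label{thm:fixed}
Let $D\in B(H)$ be an idempotent and $d=\langle d_n\rangle$ a sequence in $E_M$.
\begin{enumerate}
\item If $(|D|-M)_+\notin\cC_1$, then $d$ is a diagonal of $D$.
\item If $(|D|-M)_+\in\cC_1$ and $M=1$, then $d$ is a diagonal of $D$ if and only if it is a diagonal of the range projection of $D$.
\item If $(|D|-M)_+\in\cC_1$, $M>1$ and $(D,d)$ is not critical, then $d$ is a diagonal of $D$ if and only if $\sum(M-\rho(d_n))=\infty$ and either $\|D\|>M$ or $\mu(d)\le\dim\ker(|D|-M)$.
\end{enumerate}
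\end{restatable*}

Theorem~\ref{thm:lw}(i) is the case $d=0$. If $\|D\|=\|D\|_e$ and $G-M\notin\cC_1$, the theorem lists \emph{all} diagonals of $D$, since then $W(D)\subseteq E_M$. Part (i) has a selfadjoint precedent in the work of Bownik and Jasper \cite{BJ2}, where an infinite ``exterior excess'' replaces the divergence hypothesis of Theorem~\ref{thm:mt}.

We derive (i) from a result on arbitrary operators. Let $C(S)$ be the set of $z$ for which $\langle z,z,\dots\rangle$ is a diagonal of $S$. This set is convex \cite{MT2} and lies between $\Int W_e(S)$ and $W_e(S)$. Call $z$ \emph{free} for $S$ if $\Tr(\Re e^{i\theta}(S-z))_+=\infty$ for all $\theta$. Free points belong to $C(S)$ by Theorem~\ref{thm:ff}.

\begin{restatable*}{theorem}{generaltheorem}\label{thm:general}
Let $S\in B(H)$, and let $z\in C(S)$ be the limit of a subsequence of $d=\langle d_n\rangle$.
\begin{enumerate}
\item If $d_n\in C(S)$ for all $n$, then $d$ is a diagonal of $S$.
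\item If $z$ is free for $S$, then some subsequence of $d$ is a diagonal of $S$.
\end{enumerate}
\end{restatable*}

Herrero \cite{Her} proved (i) with $\Int W_e(S)$ in place of $C(S)$. By compactness, (i) shows that every sequence in $W_e(S)$ is a diagonal of $S$ as soon as every constant one is.

Our last main theorem answers Question~\ref{q:class} for all $p$. It shows that Kadison's integer persists, for complex sequences, exactly up to $p=2$. Diagonals of $\cC_p$-perturbations are also constructed in \cite{MT}, but there the perturbed operator need not be idempotent.

\begin{restatable*}{theorem}{classtheorem}\label{thm:class}
Let $d=\langle d_n\rangle$ be bounded, and put $y_n=\Im d_n$, $\tau_n=\tau(d_n)$ and $\eta_n=\rho(d_n)-1$. In each case below, the stated condition is necessary and sufficient for $d$ to be a diagonal of some member of $\fI_p$.
\begin{enumerate}
\item For $2<p\le\infty$: $\eta\in\ell^{p/2}$, read as $\eta_n\to0$ when $p=\infty$.
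\item For $0<p\le2$ and $\sum\tau_n<\infty$: $\sum(d_n-[d_n])\in\mathbb Z$, and each of $d$ and $1-d$, if it lies in $\ell^1$, is identically zero or has positive sum.
\item For $1<p\le2$ and $\sum\tau_n=\infty$: $\eta\in\ell^1$ and $\sum_{\tau_n>0}|y_n|^p\tau_n^{1-p}<\infty$.
\item For $0<p\le1$ and $\sum\tau_n=\infty$: $\eta,y\in\ell^1$ and $\sum y_n=0$.
\end{enumerate}
\end{restatable*}

We do not answer Question~\ref{q:fixed} in full: critical pairs and sequences that leave $E_M$ are not classified. Section~\ref{sec:rest} shows that each of these two cases contains the diagonal problem for all normal matrices with three non-collinear eigenvalues. It also shows that the diagonals of an idempotent matrix need not form a convex set, so the direct analogue of the Schur--Horn theorem is false.

\section{CONSTANT DIAGONALS AND THE ESSENTIAL NUMERICAL RANGE}

We start with a form of Fan's quantitative Toeplitz--Hausdorff theorem \cite[Lemma 3]{Fan}.

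\begin{lemma}\label{lem:fan}
Let $f,g$ be orthonormal with values $z,w$ for $S$, and let $0\le t\le1$. Their span has a basis $x,x'$ with values $(1-t)z+tw$ and $tz+(1-t)w$ such that $\|x-f\|^2\le2t$.
\end{lemma}

\begin{proof}
We may assume $z\ne w$, and after an affine change of $S$ that $z=0$ and $w=1$. Multiply $g$ by a unimodular scalar so that $c=(Sf,g)+(Sg,f)\ge0$. The value of $x=\sqrt{1-r}f+\sqrt r g$ is $r+c\sqrt{r(1-r)}$, which equals $t$ for some $r\in[0,t]$. The value of $x'$ is determined by the trace.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $K$ be the orthogonal complement of a finite orthonormal set $\mathfrak f$.
\begin{enumerate}
\item If $z$ is free for $S$, then it is free for $S_K$ and lies in $\Int W(S_K)$.
\item If some point of $C(S)$ is not free, then $C(S)$ is contained in a line.
\item If the values of $\mathfrak f$ lie in $C(S)$, then $C(S)\subseteq C(S_K)$.
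\end{enumerate}
\end{lemma}

\begin{proof}
A selfadjoint perturbation of finite rank does not affect whether the positive part of a selfadjoint operator is trace-class \cite[Lemma 2.4]{LW}. Hence a free point $z$ remains free for $S_K$. The convex set $W(S_K)$ then lies in no closed half-plane with $z$ on its boundary, which proves (i).

Let $z\in C(S)$ and $A=\Re e^{i\theta}(S-z)$. By Theorem~\ref{thm:ff}, either $\Tr A_\pm=\infty$ or $A\in\cC_1$ with $\Tr A=0$. In the first case $\Tr(A_K)_\pm=\infty$. In the second, $\Re e^{i\theta}(w-z)=0$ for each $w\in C(S)$, because this number is a constant diagonal of the compact operator $A$. This proves (ii). Under the hypothesis of (iii) it also gives $\Tr A_K=0$, so $z\in C(S_K)$ by Theorem~\ref{thm:ff}.
\end{proof}

\generaltheorem

\begin{proof}
We build an increasing family of finite orthonormal sets $\{e_n\}_{n\in J}$ in which $e_n$ has value $d_n$. We claim that, given $y\in H$ and $\varepsilon>0$, any such set can be enlarged so that $y$ is within $\varepsilon$ of its span.

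Let $K$ be its orthogonal complement. Under either hypothesis $z\in C(S_K)$, by Lemma~\ref{lem:stable}. So we can adjoin orthonormal $f_1,\dots,f_m\in K$ of value $z$ which bring the span within $\varepsilon/2$ of $y$. It suffices to replace the $f_i$, one at a time and keeping the set orthonormal, by arbitrarily close vectors whose values are unused entries of $d$.

Let $K'$ be the orthogonal complement of the whole current set. By Lemma~\ref{lem:fan} we only need an unused index $n$, a point $w\in W(S_{K'})$ and an arbitrarily small $t\ge0$ with $d_n=(1-t)z+tw$. If $z$ is free, these exist because $z\in\Int W(S_{K'})$. If $z$ occurs infinitely often in $d$, take $t=0$. Otherwise we are in case (i) and $C(S)$ lies in a line. A subsequence of $d$ then converges to $z$ along an open ray from $z$. Any fixed term of it serves as $w$, since $C(S)\subseteq C(S_{K'})\subseteq W(S_{K'})$. This proves the claim.

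Apply the claim successively to a dense sequence $\langle y_k\rangle$ with $\varepsilon=1/k$. The union of the resulting sets is a basis, which proves (ii). In case (i), after each step also adjoin a vector for the least unused index. This is possible by Lemma~\ref{lem:stable}(iii), and it ensures that every entry is used.
\end{proof}

The next lemma will let us remove the boundary entries of a sequence before applying Theorem~\ref{thm:mt}. Recall that $z\in W_e(S)$ if and only if every subspace of finite codimension contains unit vectors with values arbitrarily near $z$.

\begin{lemma}\label{lem:remove}
Suppose $W_e(S)\subseteq\Int W(S_F)$ for a finite dimensional subspace $F$. Then every finite or infinite sequence $\langle b_n\rangle$ in $W_e(S)$ is the sequence of values of an orthonormal set whose orthogonal complement $K$ satisfies $W_e(S_K)=W_e(S)$.
\end{lemma}

\begin{proof}
Extending the sequence, we may assume it is infinite. Fix a sequence $\langle z_n\rangle$ in $W_e(S)$ having every point of $W_e(S)$ as a subsequential limit. Put $F_0=F$. Suppose we have orthonormal $x_1,g_1,\dots,x_{n-1},g_{n-1}$, orthogonal to a finite dimensional $F_{n-1}$ with $W_e(S)\subseteq\Int W(S_{F_{n-1}})$. Choose $r>0$ so that $W(S_{F_{n-1}})$ contains the closed disk of radius $r$ about $b_n$.

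Take a unit vector $v$, orthogonal to the earlier vectors and to $F_{n-1}$, $SF_{n-1}$ and $S^*F_{n-1}$, whose value $w$ satisfies $|w-b_n|<\varepsilon$. Then $b_n=(1-t)w+tc$, where $0\le t\le\min\{1,\varepsilon/r\}$ and $c$ is the value of a unit vector $f\in F_{n-1}$. So $x_n=\sqrt{1-t}\,v+\sqrt t f$ has value $b_n$. It is orthogonal to
\[
F_n=(F_{n-1}\ominus\C f)\oplus\C\big(\sqrt{1-t}f-\sqrt t\,v\big).
\]
As $\varepsilon\to0$, the convex set $W(S_{F_n})$ tends to $W(S_{F_{n-1}})$ in the Hausdorff metric. For small $\varepsilon$ its interior therefore still contains the compact set $W_e(S)$. Finally choose a unit vector $g_n$, orthogonal to $F_n$, $x_n$ and the earlier vectors, with value within $1/n$ of $z_n$. The orthogonal complement $K$ of $\{x_n\}$ contains every $g_n$, so $W_e(S_K)=W_e(S)$.
\end{proof}

\section{DIAGONALS OF A FIXED IDEMPOTENT}

We use the two canonical forms in \cite[Lemma 2.1 and Remark 2.3]{LW}:
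\begin{equation}\label{eq:forms}
D=\begin{pmatrix}I&0\\T&0\end{pmatrix}\ \text{on }(\ker D)^\perp\oplus\ker D,
\qquad
D\cong P_0\oplus\begin{pmatrix}I&0\\A&0\end{pmatrix}.
\end{equation}
The operator $T$ is called the \emph{nilpotent part} of $D$. In the second form $P_0$ is a projection and $A$ is the restriction of $|T|$ to $L=(\ker T)^\perp$. Note that $D\in\fI_p$ if and only if $D-D^*\in\cC_p$, that is, $T\in\cC_p$.

Write $2D-I=X+iY$ with $X,Y$ selfadjoint, so that $G=|X|$. Since $(2D-I)^2=I$, a computation gives
\begin{equation}\label{eq:XY}
XY=-YX,\qquad G^2=X^2=I+Y^2=(I+T^*T)\oplus(I+TT^*).
\end{equation}
Also $|D|^2=(I+T^*T)\oplus0$. Hence the spectral part of $G$ in $(1,\infty)$ consists of two copies of that of $|D|$. In particular $\|G\|_e=M$, and $(G-M)_+\in\cC_1$ if and only if $(|D|-M)_+\in\cC_1$. When $M=1$ this means $T\in\cC_2$.

For $\sigma\ge1$ let $D_\sigma=\begin{psmallmatrix}1&0\\\sqrt{\sigma^2-1}&0\end{psmallmatrix}$. The elliptical range theorem gives $W(D_\sigma)=E_\sigma$. For $\sigma>1$ the space $\ker(G-\sigma)$ reduces $D$. It has the form $\C^2\otimes L_\sigma$ with $\dim L_\sigma=\dim\ker(|D|-\sigma)$, and $D$ acts on it as $D_\sigma\otimes I$. If $T$ is compact, $D$ is a direct sum of \emph{blocks}, each of which is some $D_\sigma$ or a scalar $0$ or $1$.

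\begin{lemma}\label{lem:rho}
For every unit vector $e$ one has $\rho((De,e))\le(Ge,e)$. If $D$ has infinite rank and nullity, in particular if $M>1$, then $W_e(D)=E_M$.
\end{lemma}

\begin{proof}
From \eqref{eq:forms}, $|I-D^*|^2=0\oplus(I+TT^*)$, so $|D|+|I-D^*|=G$. Applying this to $D^*$ gives $|D^*|+|I-D|=G$. Now add the mixed Schwarz inequalities $2|(Se,e)|\le((|S|+|S^*|)e,e)$ for $S=D$ and $S=I-D$.

It follows that $W_e(D)\subseteq E_M$. If $M=1$, equality holds because $W_e(D)$ is convex and contains $0$ and $1$. If $M>1$, take orthonormal $g_n\in L$ with $(Ag_n,g_n)\to\sqrt{M^2-1}$. For a unit vector $\xi\in\C^2$ the values of $\xi\otimes g_n$ tend to $(D_M\xi,\xi)$.
\end{proof}

\begin{lemma}\label{lem:free}
If $(|D|-M)_+\notin\cC_1$, every $z\in E_M$ is free for $D$.
\end{lemma}

\begin{proof}
Since $(|D|-M)_+$ is compact, $D$ has a direct summand $\bigoplus D_{\sigma_j}$ with $\sigma_j>M$ and $\sum(\sigma_j-M)=\infty$. The largest eigenvalue of $\Re e^{i\theta}(2D_\sigma-I)$ is $h(\sigma)=\sqrt{\sigma^2-\sin^2\theta}$. As $z\in W(D_M)$, we have $\Re e^{i\theta}(2z-1)\le h(M)$. So $2\Re e^{i\theta}(D_{\sigma_j}-z)$ has an eigenvalue at least $h(\sigma_j)-h(M)\ge\sigma_j-M$.
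\end{proof}

We turn to the Hilbert--Schmidt case. The comparison with a diagonal projection in the next proof comes from \cite{Arv,KL}.

\begin{lemma}\label{lem:integer}
Suppose $T\in\cC_2$ and $d$ is a diagonal of $D$. Some projection with the same rank and nullity as $D$ has a diagonal $\langle q_n\rangle$ for which $\langle\Re d_n-q_n\rangle$ is absolutely summable with sum $0$. If $\sum\tau(d_n)<\infty$, then $\sum(d_n-[d_n])\in\mathbb Z$.
\end{lemma}

\begin{proof}
The operator $U=XG^{-1}$ is a selfadjoint unitary. Let $P=(I+U)/2$. Then $\Re D-P=X(I-G^{-1})/2$ is trace-class by \eqref{eq:XY}. On each block, $P$ has the same rank as $D$ and $\Re D-P$ has trace zero. Taking for $\langle q_n\rangle$ the diagonal of $P$ in the basis $\{e_n\}$ that gives $d$, we get the first assertion.

Suppose $\sum\tau(d_n)<\infty$. Then $\sum|q_n-[d_n]|<\infty$, so $[q_n]=[d_n]$ for large $n$, and Theorem~\ref{thm:kad} gives $\sum(\Re d_n-[d_n])=\sum(q_n-[d_n])\in\mathbb Z$. Define $\Lambda e_n=[d_n]e_n$. Since $\|(P-\Lambda)e_n\|^2=|q_n-[d_n]|$, we have $P-\Lambda\in\cC_2$. By \eqref{eq:XY}, $Y$ anticommutes with $U$. So with $B=UY\in\cC_2$,
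\[
Y=PB-BP=(\Lambda B-B\Lambda)+\big((P-\Lambda)B-B(P-\Lambda)\big).
\]
The first term has zero diagonal and the second is trace-class with trace zero. Hence $\sum\Im d_n=0$.
\end{proof}

\begin{proposition}\label{prop:hs}
If $T\in\cC_2$, then $D$ and its range projection have the same $[0,1]$-valued diagonals.
\end{proposition}

\begin{proof}
One inclusion follows from Lemma~\ref{lem:integer} and Theorem~\ref{thm:kad}. For the other, let $d$ be a diagonal of the range projection. The standard bases of the blocks of $D$ consist of \emph{$1$-vectors}, which span $(\ker D)^\perp$, and \emph{$0$-vectors}, which span $\ker D$.

\emph{Case 1: $\sum\tau(d_n)=\infty$.} There are infinitely many vectors of each kind. Divide them into two sets, each with infinitely many of both kinds, so that the two vectors of every $2\times2$ block are separated. The compressions of $D$ to the two closed spans are projections of infinite rank and nullity. Split $d$ into two subsequences along which $\sum\tau(d_n)$ diverges, and apply Theorem~\ref{thm:kad} to each.

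\emph{Case 2: $\sum\tau(d_n)<\infty$.} Let $I_j=\{n:[d_n]=j\}$. Passing to $I-D$ and $1-d$ if necessary, assume $I_0$ is infinite, so that $D$ has infinite nullity. For finite $J\subset\mathbb N$ put
\[
\alpha=\sum_{n\in I_0\setminus J}d_n,\qquad\beta=\sum_{n\in I_1\setminus J}(1-d_n).
\]
Take $J$ so large that $\alpha,\beta\le1$, with $J\supseteq I_1$ if $I_1$ is finite. Let $c$ be the list consisting of $\langle d_n\rangle_{n\in J}$, of $\alpha$, and, if $I_1$ is infinite, of $1-\beta$. By Theorem~\ref{thm:kad} its sum is an integer $k$; write its length as $k+l$. If $I_1$ is finite then $k=\rank D$, and otherwise $\rank D=\infty$. Adding an element of $I_0$ to $J$ replaces $(k,l)$ by $(k,l+1)$, and adding one of $I_1$ replaces it by $(k+1,l)$. So we can arrange that some finite sum $F$ of blocks has exactly $k$ $1$-vectors and $l$ $0$-vectors.

The list $c$ is majorized by the list of $k$ ones and $l$ zeros. It is therefore obtained from that list by finitely many averaging operations of the kind in Lemma~\ref{lem:fan} \cite[Lemma 2.B.1]{MOA}. Thus $c$ is a diagonal of $D_F$. Let $f$ be the basis vector for the entry $\alpha$. Since $F$ reduces $D$, the compression of $D$ to the span of $f$ and the $0$-vectors outside $F$ is $\alpha\oplus0$. Every nonnegative sequence with sum $\alpha$ is a diagonal of this operator, and $\langle d_n\rangle_{n\in I_0\setminus J}$ is one. If $I_1$ is infinite, the vector for $1-\beta$ and the $1$-vectors outside $F$ give the compression $I-(\beta\oplus0)$, which supplies the remaining entries.
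\end{proof}

The case $M>1$ rests on the anticommutation of $X$ and $Y$. For $\sigma>1$ put
\[
\phi_\sigma(z)=\frac{2\Re z-1}{\sigma}+i\frac{2\Im z}{\sqrt{\sigma^2-1}},\qquad
N_\sigma=\frac X\sigma+i\frac Y{\sqrt{\sigma^2-1}}.
\]
Then $\phi_\sigma$ maps $E_\sigma$ onto the closed unit disk, $\phi_\sigma(1-z)=-\phi_\sigma(z)$, and $(N_\sigma e,e)=\phi_\sigma((De,e))$ for unit vectors $e$. For unimodular $\omega=a+ib$, \eqref{eq:XY} yields
\begin{equation}\label{eq:square}
(\Re\bar\omega N_\sigma)^2=I+\Big(\frac{a^2}{\sigma^2}+\frac{b^2}{\sigma^2-1}\Big)(G^2-\sigma^2).
\end{equation}

\begin{lemma}\label{lem:boundary}
Suppose $\|D\|=\sigma>1$. For each $z\in\partial E_\sigma$ there is a unit vector $\xi_z\in\C^2$ such that the unit vectors of value $z$ are exactly the $\xi_z\otimes g$ with $g$ a unit vector of $L_\sigma$. Moreover $\xi_z\perp\xi_w$ if and only if $z+w=1$.
\end{lemma}

\begin{proof}
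Since $G\le\sigma$, Lemma~\ref{lem:rho} places every unit vector of value $z$ in $\ker(G-\sigma)=\C^2\otimes L_\sigma$. On this space $\Re\overline{\phi_\sigma(z)}N_\sigma$ acts as $U_z\otimes I$, where $U_z$ is selfadjoint with trace zero and, by \eqref{eq:square}, unitary. Let $\xi_z$ span $\ker(U_z-I)$. Because $W(D)\subseteq E_\sigma$, a unit vector $e\in\C^2\otimes L_\sigma$ has value $z$ exactly when $((U_z\otimes I)e,e)=1$, that is, when $e\in\xi_z\otimes L_\sigma$. Finally, $\xi_z\perp\xi_w$ means $U_w=-U_z$, which means $\phi_\sigma(w)=-\phi_\sigma(z)$.
\end{proof}

\begin{proposition}\label{prop:pairing}
Suppose $M>1$ and $(G-M)_+\in\cC_1$. If $d$ is a diagonal of $D$ with entries in $E_M$ and $\sum(M-\rho(d_n))<\infty$, then $(D,d)$ is critical.
\end{proposition}

\begin{proof}
Let $\{e_n\}$ be a basis giving $d$. By Lemma~\ref{lem:rho},
\[
\Tr(G-M)_-\le\Tr(G-M)_++\sum\big(M-\rho(d_n)\big)<\infty,
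\]
so $G-M\in\cC_1$. Write $N=N_M=X'+iY'$. Then $X',Y'$ anticommute and their squares differ from $I$ by trace-class operators. Write $\phi_M(d_n)=r_n\omega_n$ with $0\le r_n\le1$ and $|\omega_n|=1$. Since $\rho$ is convex and $\rho(1/2)=1$, we have $\rho(d_n)\le(1-r_n)+r_nM$, whence $\sum(1-r_n)<\infty$. By \eqref{eq:square},
\[
\|(\Re\bar\omega_nN)e_n-e_n\|^2\le2(1-r_n)+\frac{(|G^2-M^2|e_n,e_n)}{M^2-1},
\]
which is summable. Define $\Omega e_n=\omega_ne_n$ and let $\equiv$ denote equality modulo $\cC_2$. We have shown that
\[
N\Omega^*+N^*\Omega\equiv2I.
\]
Now $N^2=X'^2-Y'^2\equiv0$. Multiplying on the left by $N$ gives $NN^*\Omega\equiv2N$. Multiplying on the left by $N^*$ and taking adjoints gives $\Omega N^*N\equiv2N$.

The selfadjoint operator $-iX'Y'$ has square $X'^2Y'^2\equiv I$, so $-iX'Y'\equiv Z$ for a selfadjoint unitary $Z$. Then $NN^*\equiv2I+2Z$ and $N^*N\equiv2I-2Z$. Consequently $Z\Omega+\Omega Z\in\cC_2$, that is,
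\begin{equation}\label{eq:cost}
\sum_{n,k}q_{nk}|\omega_n+\omega_k|^2<\infty,\qquad q_{nk}=|(Ze_n,e_k)|^2.
\end{equation}

The doubly stochastic matrix $(q_{nk})$ is the mean of a random permutation matrix. This is a theorem of R\'ev\'esz \cite{Rev}, and we recall a proof. Each finite corner is doubly substochastic, so it is the mean of a probability measure on the partial permutation matrices. The infinite partial permutation matrices form a compact subset of $\{0,1\}^{\mathbb N\times\mathbb N}$, and a weak limit of these measures has mean $(q_{nk})$. Each row or column sum is at most $1$ and has expectation $1$, so almost surely all of them equal $1$.

By \eqref{eq:cost}, some permutation $\pi$ satisfies $\sum|\omega_n+\omega_{\pi(n)}|^2<\infty$. The result follows, because $\langle\phi_M(d_n)-\omega_n\rangle\in\ell^1$ and $2|z+w-1|\le M|\phi_M(z)+\phi_M(w)|$.
\end{proof}

\fixedtheorem

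\begin{proof}
Part (i) follows from Lemma~\ref{lem:free}, Theorem~\ref{thm:general}(i) and the compactness of $E_M$. Part (ii) is Proposition~\ref{prop:hs}.

For (iii), first let $d$ be a diagonal of $D$. The series diverges by Proposition~\ref{prop:pairing}. Suppose $\|D\|=M$. From each pair $\{z,1-z\}\subset\partial E_M$ select a point of greatest multiplicity in $d$. There are $\mu(d)$ basis vectors whose values are selected points. By Lemma~\ref{lem:boundary} they have the form $\xi_z\otimes g$, and no two of their first factors are orthogonal. So their second factors are orthonormal, and $\mu(d)\le\dim L_M$.

Conversely, assume the conditions in (iii). We realize the entries of $d$ on $\partial E_M$ by an orthonormal set whose orthogonal complement $K$ has $W_e(D_K)=E_M$. If $\|D\|=\sigma>M$, then $D_\sigma$ is a direct summand of $D$ and $E_M\subset\Int E_\sigma$, so Lemma~\ref{lem:remove} does this.

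If $\|D\|=M$, choose $\mu(d)$ orthonormal vectors in $L_M$, with span of infinite codimension in $L_M$ when $\dim L_M=\infty$. Allot $\max\{m_z,m_{1-z}\}$ of them to each pair $\{z,1-z\}$. Tensor $m_z$ of these with $\xi_z$ and $m_{1-z}$ of them with $\xi_{1-z}$. The result is an orthonormal set with the required values. Either it is finite, or $D_K$ has infinitely many copies of $D_M$ as a direct summand. In both cases $W_e(D_K)=E_M$.

The other entries lie in $\Int E_M$ and satisfy $2\dist(d_n,\partial E_M)\ge M-\rho(d_n)$. By Theorem~\ref{thm:mt} they form a diagonal of $D_K$.
\end{proof}

Two consequences hold without any exceptional case. Each contains Theorem~\ref{thm:lw}(i) when $T$ is compact, and the first contains it in general.

\begin{corollary}
If an idempotent is not a Hilbert--Schmidt perturbation of a projection, every sequence in $[0,1]$ is one of its diagonals. Otherwise its $[0,1]$-valued diagonals are those of its range projection.
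\end{corollary}

\begin{proof}
For $M=1$ use parts (i) and (ii). For $M>1$ use (i) and (iii), noting that $\mu(d)=0$ and $M-\rho(d_n)=M-1$.
\end{proof}

\begin{corollary}
For an idempotent $D$ of infinite rank and nullity the following are equivalent:
\begin{enumerate}
\item $(|D|-\|D\|_e)_+\notin\cC_1$;
\item every sequence in $W_e(D)$ is a diagonal of $D$;
\item $D$ has a constant diagonal whose value is an extreme point of $W_e(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (iii)$\implies$(i) needs comment. A nontrivial projection has neither $0$ nor $1$ as a constant diagonal. When $M>1$, a constant sequence on $\partial E_M$ belongs to no critical pair and has $\sum(M-\rho(d_n))=0$.
\end{proof}

\section{DIAGONALS OF THE SCHATTEN CLASSES OF IDEMPOTENTS}

In this section $d_n=x_n+iy_n$, $\tau_n=\tau(d_n)$ and $\eta_n=\rho(d_n)-1$. Terms with $\tau_n=0$ are omitted from $\sum|y_n|^p\tau_n^{1-p}$. Since $\eta_n\ge|d_n|-x_n$, the condition $\eta\in\ell^1$ implies that for every $\varepsilon>0$,
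\begin{equation}\label{eq:cone}
\sum\{\tau_n:x_n\le1/2,\ |y_n|>\varepsilon x_n\}<\infty.
\end{equation}
The same holds for $1-d$. We need three lemmas. The first produces partial diagonals, the second completes them using real entries, and the third supplies the real entries.

\begin{lemma}\label{lem:partial}
Let $1\le p\le2$, $\eta\in\ell^1$ and $\sum|y_n|^p\tau_n^{1-p}<\infty$. Then $d$ is a partial diagonal of an idempotent in $\fI_p$, whose nilpotent part has finite rank if $p=1$.
\end{lemma}

\begin{proof}
Using direct sums and the symmetry $D\mapsto I-D$, we may assume all $x_n\le1/2$. We will construct an idempotent $Q$ of the required kind and vectors $\xi_n$ such that $\alpha_n=d_n-(Q\xi_n,\xi_n)$ lies in $[0,1/2]$ and $V^*V\le1/2$. Here $V$ sends the standard basis vector $\delta_n$ of $\ell^2$ to $\xi_n$. With $\Delta=\diag\langle\alpha_n\rangle$, the vectors
\[
\xi_n\oplus\Delta^{1/2}\delta_n\oplus(I-V^*V-\Delta)^{1/2}\delta_n
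\]
are then orthonormal and have values $d_n$ for $Q\oplus I\oplus0$. Our $Q$ will be a sum of $2\times2$ blocks, each $\xi_n$ will lie in one block, and the weights $\|\xi_n\|^2$ in any block will total at most $1/2$. This guarantees $V^*V\le1/2$.

Let $J=\{n:0<|y_n|\le x_n\}$ if $p>1$, and $J=\emptyset$ if $p=1$. For $n\notin J$ set $\alpha_n=\max\{x_n,0\}$. By \eqref{eq:cone}, and because $y\in\ell^1$ when $p=1$, there is a finite $R>2\sum_{n\notin J}|d_n-\alpha_n|$. Take one block $D_\sigma$ whose numerical range contains the disk $|z|\le R$. In it choose $\xi_n$ with $\|\xi_n\|^2=|d_n-\alpha_n|/R$ and $(D_\sigma\xi_n,\xi_n)=d_n-\alpha_n$.

For $k\ge0$ let $J_k=\{n\in J:2^{-k-1}<|y_n|/x_n\le2^{-k}\}$. For these indices use blocks with nilpotent part $s_k=2^{1-k}$, whose numerical range contains $1/2\pm i2^{-k}$. In such a block we can choose $\xi_n$ with
\[
\|\xi_n\|^2=2^k|y_n|\le x_n\le1/2,\qquad(Q\xi_n,\xi_n)=2^{k-1}|y_n|+iy_n,
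\]
so that $\alpha_n\in[0,1/2]$. Run through $J_k$, starting a new block whenever the total weight would exceed $1/2$. Two consecutive blocks have weight greater than $1/2$, so at most $1+4\sum_{J_k}x_n$ blocks are used. For $n\in J_k$ we have $s_k^px_n\le4^p|y_n|^px_n^{1-p}$ and $x_n\ge\tau_n/\sqrt2$. Hence $\sum_ks_k^p(1+4\sum_{J_k}x_n)<\infty$, and $Q\in\fI_p$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose $S\in B(H)$ has a real diagonal and $P$ is a projection of infinite rank and nullity. Every sequence $d$ in $(0,1)$ with $\sum\tau_n=\infty$ is a diagonal of $S\oplus P$.
\end{lemma}

\begin{proof}
Let $\{f_k\}$ be a basis with real values $r_k$. Write $P=\bigoplus P_k$, where $P_k\in B(H_k)$ has infinite rank and nullity. Split $d$ into infinitely many subsequences along which $\sum\tau_n$ diverges. The compression of $S\oplus P$ to $\C f_k\oplus H_k$ is the selfadjoint operator $r_k\oplus P_k$. By Theorem~\ref{thm:mt} it has the $k$th subsequence as a diagonal.
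\end{proof}

\begin{lemma}\label{lem:real}
Suppose $\sum\tau_n=\infty$ and $d$ satisfies the condition in Theorem~\ref{thm:class}\textup{(iii)} or \textup{(iv)}. There is a sequence $d'$ satisfying the same condition such that $\sum\{\tau(d'_n):d'_n\in(0,1)\}=\infty$ and every operator with diagonal $d'$ has diagonal $d$.
\end{lemma}

\begin{proof}
Assume that $d'=d$ does not work. By \eqref{eq:cone} and the symmetries $z\mapsto1-z$ and $z\mapsto\bar z$, we may assume $\sum_Jx_n=\infty$, where $J=\{n:0<y_n\le x_n\le1/2\}$. Again by \eqref{eq:cone}, we can inductively choose indices $m_k\in J$ and finite sets $J_k\subset J$, with no index used twice, such that
\[
y_{m_k}\le2^{-k},\qquad1\le\sum_{J_k}x_n\le2,\qquad y_n\le y_{m_k}^2x_n/16\quad(n\in J_k).
\]
Fix $k$ and write $m=m_k$. Starting with $c=d_m$, for each $n\in J_k$ in turn replace the pair $(c,d_n)$ by
\[
\big(c+\kappa(c-d_n),\ d_n-\kappa(c-d_n)\big),\qquad\kappa=\frac{y_n}{\Im c-y_n}.
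\]
The second number is real; call it $d'_n$. Since $\Im c$ only increases, $0\le\kappa\le y_mx_n/8$. As long as $|c|\le1$, both numbers move by at most $y_mx_n/4$. So $c$ moves by at most $y_m/2\le1/4$ in total, and $|c|\le1$ holds throughout. Let $d'_m$ be the final value of $c$, and leave all other entries unchanged.

For $n\in J_k$ we have $d'_n\in(0,1)$ and $\tau(d'_n)\ge7x_n/8$, which gives the required divergence. Since $|d'_m-d_m|\le y_m/2$, the quantities $y_m$ and $\tau_m$ change by a factor of at most $2$, and $\eta_m$ changes by at most $2^{-k}$. The sum over each set $J_k\cup\{m_k\}$ is unchanged. Thus $d'$ satisfies the same condition as $d$. Finally, each old pair consists of two convex combinations of the new pair with the same sum. Lemma~\ref{lem:fan} therefore undoes the steps, in reverse order, within each of these disjoint finite sets.
\end{proof}

\classtheorem

\begin{proof}
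\emph{Necessity.} Let $D\in\fI_p$ have diagonal $d$ in the basis $\{e_n\}$. By Lemma~\ref{lem:rho}, $0\le\eta_n\le((G-I)e_n,e_n)$, and $G-I\in\cC_{p/2}$ by \eqref{eq:XY}. This gives the condition in (i), and $\eta\in\ell^1$ for $p\le2$. Lemma~\ref{lem:integer} gives the integrality in (ii). It also shows that $\sum d_n=\rank D$ when $d\in\ell^1$, and likewise for $1-d$, which is the rest of (ii). In (iv), $\Im D$ is trace-class with trace zero.

For (iii), write $e_n=a_n\oplus b_n$ according to \eqref{eq:forms}. Then
\[
d_n=\|a_n\|^2+(Ta_n,b_n),\qquad1-d_n=\|b_n\|^2-(Ta_n,b_n).
\]
The sequences $u_n=(|T|^pa_n,a_n)$ and $v_n=(|T^*|^pb_n,b_n)$ are summable. Applying the Cauchy--Schwarz and H\"older inequalities to the singular value expansion of $T$, we get
\[
|y_n|^p\le(|T|^{2-p}a_n,a_n)^{p/2}v_n^{p/2}
\le u_n^{1-p/2}v_n^{p/2}\|a_n\|^{2(p-1)}
\le(u_n+v_n)\|a_n\|^{2(p-1)}.
\]
Suppose $x_n\le1/2$. Then $\|a_n\|^2\le\tau_n+\|a_n\|\|T^*b_n\|$, so $\|a_n\|^2\le2\tau_n+\|T^*b_n\|^2$. If $\tau_n\ge\|T^*b_n\|^2$, this gives $|y_n|^p\tau_n^{1-p}\le3(u_n+v_n)$. Otherwise $|y_n|^p\tau_n^{1-p}\le\tau_n<\|T^*b_n\|^2$. Both bounds are summable. For $x_n>1/2$, exchange $a_n$ with $b_n$ and $T$ with $T^*$.

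\emph{Sufficiency in \textup{(i)}.} Split a positive null sequence in $\ell^p\setminus\ell^2$ into infinitely many subsequences outside $\ell^2$. Using these as nilpotent parts, we obtain idempotents $R_k\notin\fI_2$ with $\bigoplus R_k\in\fI_p$. Some subsequence of $d$ converges to a point $z\in[0,1]$. Divide its indices into infinite sets $J_1,J_2,\dots$.

At step $k$ let $n_k$ be the least unused index. By Lemma~\ref{lem:free}, $z$ is free for $(1-d_{n_k})\oplus R_k$. Only finitely many indices in $J_k$ have been used. So by Theorem~\ref{thm:general}(ii), this operator has a diagonal formed by entries of $d$ with unused indices in $J_k\setminus\{n_k\}$. Since $\langle d_{n_k},1-d_{n_k}\rangle$ is a diagonal of $D_{\rho(d_{n_k})}$, these entries together with $d_{n_k}$ form a diagonal of $D_{\rho(d_{n_k})}\oplus R_k$. Mark them as used. The direct sum over $k$ has diagonal $d$. It belongs to $\fI_p$ because $\rho(d_n)^2-1=O(\eta_n)$.

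\emph{Sufficiency in \textup{(ii)}.} If $d$ or $1-d$ lies in $\ell^1$, use $0$, $I$ or Theorem~\ref{thm:lw}(iii). Otherwise both sets $I_j=\{n:[d_n]=j\}$ are infinite. Pick $r\in I_0$ and $s\in I_1$, and replace $d_r,d_s$ by $\alpha=d_r+c$ and $\beta=d_s-c$, where $c+\sum_{I_0}d_n$ is a large positive integer. Then $\alpha\ne\beta$, and $c+\sum_{I_1}(1-d_n)$ is a positive integer too. By Theorem~\ref{thm:lw}(iii), the new sequence is the diagonal of $Q_0\oplus(I-Q_1)$ on $\ell^2(I_0)\oplus\ell^2(I_1)$ for some finite rank idempotents $Q_0,Q_1$.

We restore $d_r,d_s$ by a similarity, as in \cite{GKL,LW}. The compression to the coordinates $r,s$ is $\diag(\alpha,\beta)$. It is similar to $\beta+(\alpha-\beta)D_\sigma$ for every $\sigma$, and so to a matrix with any prescribed diagonal of sum $\alpha+\beta=d_r+d_s$. Extend the similarity by the identity on the other coordinates. Conjugation by it preserves idempotency and the other diagonal entries, and is a perturbation of finite rank.

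\emph{Sufficiency in \textup{(iii)} and \textup{(iv)}.} By Lemma~\ref{lem:real} we may assume $\sum_J\tau_n=\infty$, where $J=\{n:d_n\in(0,1)\}$. By Lemma~\ref{lem:partial}, used with exponent $1$ in case (iv), there are $Q\in\fI_p$ and orthonormal vectors $e_n$ with values $d_n$. Let $S$ be the compression of $Q$ to the orthogonal complement of $\{e_n\}_{n\notin J}$.

In case (iv), $\Im S$ has finite rank and trace $\Tr\Im Q-\sum y_n=0$. In case (iii), add to $Q$, and hence to $S$, an idempotent summand with nilpotent part in $\cC_p\setminus\cC_1$. Then $\Tr(\Im S)_\pm=\infty$. In both cases Theorem~\ref{thm:ff}, applied to $\Im S$, shows that $S$ has a real diagonal. By Lemma~\ref{lem:absorb}, $\langle d_n\rangle_{n\in J}$ is a diagonal of $S\oplus P$. So $d$ is a diagonal of $Q\oplus P\in\fI_p$.
\end{proof}

The weight in (iii) cannot be dropped. For example, $d_n=n^{-1}(1+i(\log n)^{-2/3})$, $n\ge3$, is a diagonal of a member of $\fI_p$ exactly when $p>3/2$, although $y\in\ell^p$ for every $p>1$.

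\section{THE REMAINING CASES AND NORMAL MATRICES}\label{sec:rest}

We end by showing what any extension of Theorem~\ref{thm:fixed} to the omitted cases would have to include.

\begin{proposition}\label{prop:normal}
Let $\sigma>1$ and $v=(1+\sigma)/2$. Let $z_1,\dots,z_k\in\partial E_\sigma$ have positive imaginary parts, repetitions being allowed. For $c\in E_\sigma^k$ put $c'=\langle c_1,\dots,c_k,1-z_1,\dots,1-z_k\rangle$. The following are equivalent:
\begin{enumerate}
\item $c$ is a diagonal of the normal matrix $\diag(z_1,\dots,z_k)$;
\item $c'$ is a diagonal of $D_\sigma\otimes I_k$;
\item $\langle c',0,0,\dots\rangle$ is a diagonal of $(D_\sigma\otimes I_k)\oplus0_H$;
\item $\langle c',v,1-v,v,1-v,\dots\rangle$ is a diagonal of $D_\sigma\otimes I_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For orthonormal $g_1,\dots,g_k\in L_\sigma$, let $F$ be the span of the vectors $\xi_{z_j}\otimes g_j$. It is orthogonal to the vectors $\xi_{1-z_j}\otimes g_j$, and the compression to $F$ is $\diag(z_1,\dots,z_k)$. Hence (i) implies (ii), which clearly implies (iii) and (iv).

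Assume (iii) or (iv). By Lemma~\ref{lem:boundary}, the basis vectors for the entries $1-z_j$ have the form $\xi_{1-z_j}\otimes g_j$. The $g_j$ are orthonormal, because no two of these entries sum to $1$. Form $F$ as above. In case (iv), the vectors for the infinite tail have the form $\xi_v\otimes g$ or $\xi_{1-v}\otimes g$. Since $v$ is real, $g\perp g_j$ for all $j$, so they are orthogonal to $F$. In case (iii) the tail vectors lie in $F\oplus H$, where the imaginary part compresses to $\diag\langle\Im z_j\rangle\oplus0$. Having value $0$, they are again orthogonal to $F$. In both cases the $k$ vectors for $c$ must span $F$, which gives (i).
\end{proof}

The sequence in (iii) leaves $E_M=[0,1]$, and the pair in (iv) is critical. An invertible real affine map of the plane carries any three non-collinear points to any other three, and it transforms the diagonals of a normal matrix in the same way as its eigenvalues. So each case contains the diagonal problem for normal matrices with three non-collinear eigenvalues of arbitrary multiplicities.

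\begin{corollary}
For $\sigma>1$, the diagonals of the $6\times6$ idempotent $D_\sigma\otimes I_3$ do not form a convex set. Among critical pairs $(D,d)$, the sequence $d$ is sometimes a diagonal of $D$ and sometimes not.
\end{corollary}

\begin{proof}
We use a classical example (see \cite{Horn,LWs}). Take distinct $z_1,z_2,z_3$ in Proposition~\ref{prop:normal}. Both $\langle z_2,z_3,z_1\rangle$ and $\langle z_3,z_1,z_2\rangle$ satisfy (i). If their midpoint did, uniqueness of barycentric coordinates would give a $3\times3$ unitary matrix with zero diagonal and all other entries nonzero. The first two rows of such a matrix cannot be orthogonal.
\end{proof}

\end{document}
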